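\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\hook}{hook}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Sym}{\mathfrak{S}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title[The chromatic expansion of Macdonald polynomials]{A short proof of the chromatic expansion of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haglund and Wilson expanded the integral form Macdonald polynomials into chromatic quasisymmetric functions, starting from the Haglund--Haiman--Loehr formula. We prove their theorem directly, by showing that their sum is an eigenfunction of Macdonald's difference operator. The argument uses two operations on colorings: swapping two consecutive colors and rotating all of the colors. The Haglund--Haiman--Loehr formula for the integral forms is not assumed, and follows as a corollary.
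\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{Macdonald polynomials} $P_{\lambda}(x;q,t)$ are the symmetric eigenfunctions of a $q$-difference operator $D$, and the \emph{integral forms} $J_{\lambda}(x;q,t)$ are explicit scalar multiples of them \cite{Mac95}. The \emph{chromatic quasisymmetric function} $X_H(x;t)$ of Shareshian and Wachs \cite{SW16} counts the proper colorings of a graph $H$ by ascents. Haglund and Wilson \cite{HW20} connected the two families. They attached a pair of graphs $G_{\mu}\subseteq G_{\mu}^{+}$ to each partition $\mu$ and proved that
\begin{align}
\label{eq:main}
J_{\mu'}(x;q,t) &= t^{-n(\mu')+\binom{\mu_1}{2}}(1-t)^{\mu_1}\sum_{G_{\mu}\subseteq H\subseteq G_{\mu}^{+}} X_H(x;t)\\
&\quad\times\prod_{\{u,v\}\in H\setminus G_{\mu}} -\left(1-q^{\leg_{\mu}(u)+1}t^{\arm_{\mu}(u)}\right)\nonumber\\
&\quad\times\prod_{\{u,v\}\in G_{\mu}^{+}\setminus H}\left(1-q^{\leg_{\mu}(u)+1}t^{\arm_{\mu}(u)+1}\right).\nonumber
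\end{align}
Section \ref{sec:background} explains the notation.

Their proof matches \eqref{eq:main}, one coloring at a time, with the Haglund--Haiman--Loehr (HHL) formula, so the difficulty of the theorem lies in that formula. The original proof of the HHL formula \cite{HHL05} uses the plethystic axioms for the modified Macdonald polynomials, the symmetry of LLT polynomials, superization and two sign-reversing involutions, and then converts the result to $J_{\mu'}$. The later proofs that we know go through larger theories, and obtain more general statements. They use non-symmetric Macdonald polynomials and the Knop--Sahi recurrence \cite{HHL08}, or integrable vertex models \cite{BW19}, or, most recently, the action of the Carlsson--Mellit algebra \cite{CM18} on the $K$-theory of parabolic flag Hilbert schemes \cite{CO26}.

We prove \eqref{eq:main} with none of these tools. The only result that we quote is Macdonald's description of $P_{\lambda}$ as an eigenfunction of $D$. Let $C$ be the sum over $H$ in \eqref{eq:main}, in $N$ variables. Split $C$ according to the colors in the bottom row of $\mu$, and let $V$ be the span of the pieces. Swapping two colors shows that the Hall--Littlewood symmetrizer maps $V$ into a line. Rotating the colors shows that $V$ contains $C(x_1,\ldots,x_{N-1},qx_N)$. Up to nonzero constants, the symmetrizer fixes $C$ and sends this shifted polynomial to $DC$. Thus $C$ is an eigenfunction of $D$, and it remains only to find its leading term.

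The two operations have been used before. Our swap rests on the decomposition into two-colored paths with which Shareshian and Wachs proved that $X_H$ is symmetric \cite[Section 4]{SW16}. Our rotation is a version of the cyclic shift of fillings in \cite{KS97} and \cite[Section 4.1]{HHL08}, with the diagram held fixed. Recognizing Macdonald polynomials from an exchange relation and a cyclic relation is the strategy of \cite{KT07,CdGW15,CMW18,BW19}, and exchange relations for fillings with prescribed boundary data appear in \cite{Ale16,BHMPS25}. Our contribution is to observe that the exchange relation is needed only modulo the kernel of the symmetrizer. In that form it can be checked separately for each graph $H$, on a single path. No Hecke algebra enters, and the eigenvalue never has to be computed.

The proof occupies Section \ref{sec:proof}, which ends by deducing the HHL formula. Section \ref{sec:jack} records the limiting identity for Jack polynomials.

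\section{Background}
\label{sec:background}

\subsection{Integral form Macdonald polynomials}

Fix a partition $\mu\vdash n$ with $n\geq 1$, drawn in French notation, and let $\mu'$ be its conjugate. For a cell $v$ of $\mu$, the numbers $\arm_{\mu}(v)$ and $\leg_{\mu}(v)$ count the cells to the right of $v$ in its row and above $v$ in its column. We write $B$ for the bottom row, and $\down_{\mu}(u)$ for the cell directly under a cell $u\notin B$. We drop the subscript $\mu$ from these functions from now on, and we set $n(\mu')=\sum_i\binom{\mu_i}{2}$.

It suffices to prove \eqref{eq:main} in the variables $x_1,\ldots,x_N$ for each $N\geq n$, so we fix such an $N$. Scalars lie in $\mathbb{Q}(q,t)$. Let $T_{q,i}$ be the substitution $x_i\mapsto qx_i$. \emph{Macdonald's operator} is
\[
D=\sum_{i=1}^{N}A_i\,T_{q,i},\qquad A_i=\prod_{j\neq i}\frac{tx_i-x_j}{x_i-x_j}.
\]

\begin{thm}[{\cite[VI, (4.7) and (4.15)]{Mac95}}]
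\label{thm:macdonald}
The $P_{\lambda}$ with $\lambda\vdash n$ form a basis for the homogeneous symmetric polynomials of degree $n$ in $x_1,\ldots,x_N$. Each $P_{\lambda}$ is the monomial symmetric polynomial $m_{\lambda}$ plus a linear combination of the $m_{\nu}$ with $\nu<\lambda$ in dominance order, and
\[
DP_{\lambda}=\Bigl(\sum_{i=1}^{N}q^{\lambda_i}t^{N-i}\Bigr)P_{\lambda}.
\]
\end{thm}

These eigenvalues are distinct, so every eigenfunction of $D$ in this space is a multiple of a single $P_{\lambda}$. Since conjugation exchanges arms with legs, the definition of the integral form \cite[VI, (8.1) and (8.3)]{Mac95} reads
\begin{equation}
\label{eq:J}
J_{\mu'}=P_{\mu'}\prod_{v\in\mu}\left(1-q^{\leg(v)}t^{\arm(v)+1}\right).
\end{equation}

\subsection{The Hall--Littlewood symmetrizer}

The facts in this subsection are standard (compare \cite[III.1]{Mac95}), but we include their proofs. Put
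\[
R_m=\prod_{1\leq i<j\leq m}\frac{x_i-tx_j}{x_i-x_j},\qquad
\gamma_m=\sum_{\sigma\in\Sym_m}\sigma(R_m),\qquad
S(f)=\sum_{\sigma\in\Sym_N}\sigma(fR_N).
\]
The sum $\gamma_m$ is an antisymmetric polynomial of degree $\binom{m}{2}$ divided by the Vandermonde determinant, so it is a scalar. It is nonzero because it equals $m!$ at $t=1$.

\begin{lem}
\label{lem:S}
\leavevmode
\begin{enumerate}
\item[(a)] If $h$ is symmetric in $x_i$ and $x_{i+1}$, then $S\bigl((x_{i+1}-tx_i)h\bigr)=0$.
\item[(b)] If $f$ is symmetric, then $S(f)=\gamma_Nf$ and $S(T_{q,N}f)=\gamma_{N-1}Df$.
\end{enumerate}
\end{lem}

\begin{proof}
Exchanging $x_i$ and $x_{i+1}$ negates $(x_{i+1}-tx_i)hR_N$, which gives (a). The first identity in (b) is clear. For the second, write $R_N=R_{N-1}A_N$. Every $\sigma$ with $\sigma(N)=i$ sends $A_NT_{q,N}f$ to $A_iT_{q,i}f$, and the sum of $\sigma(R_{N-1})$ over these $\sigma$ is $\gamma_{N-1}$.
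\end{proof}

\subsection{Graphs}

A graph on $\{1,\ldots,n\}$ is identified with its edge set, and an edge is always written $\{u,v\}$ with $u<v$. A \emph{coloring} is a map $\kappa$ from the vertices to $\{1,\ldots,N\}$. It is \emph{proper} for $H$ if the two ends of each edge of $H$ have different colors.

\begin{defn}[\cite{SW16}]
An \emph{ascent} of $\kappa$ is an edge $\{u,v\}$ with $\kappa(u)<\kappa(v)$. Let $\asc_H(\kappa)$ be the number of ascents in $H$, and let $x^{\kappa}=\prod_v x_{\kappa(v)}$. Then
\[
X_H(x;t)=\sum_{\kappa\text{ proper for }H}t^{\asc_H(\kappa)}x^{\kappa}.
\]
\end{defn}

\begin{defn}[\cite{HW20}]
Label the cells of $\mu$ by $1,\ldots,n$, taking the rows from top to bottom and each row from left to right. The \emph{attacking graph} $G_{\mu}$ joins each cell to the cells on its right in the same row and to the cells strictly on its left in the next row down. The \emph{augmented attacking graph} $G_{\mu}^{+}$ has, in addition, the \emph{vertical} edges $\{u,\down(u)\}$ for $u\notin B$.
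\end{defn}

Throughout, $H$ denotes a graph with $G_{\mu}\subseteq H\subseteq G_{\mu}^{+}$. For a cell $v$, let $s(v)$ be the length of its row and let $d(v)$ be the number of its neighbors in $G_{\mu}$ that are earlier, that is, have a smaller label. Set
\[
a_v=q^{\leg(v)+1}t^{\arm(v)},\qquad
b_v=\begin{cases}a_u&\text{if }v=\down(u),\\ 1&\text{if $v$ is at the top of its column.}\end{cases}
\]

\begin{lem}
\label{lem:graph}
\leavevmode
\begin{enumerate}
\item[(a)] If $u<v<w$ and $\{u,w\}\in H$, then $\{u,v\}\in H$ and $\{v,w\}\in H$.
\item[(b)] Each $v\notin B$ has $s(v)-1$ later neighbors in $G_{\mu}$, and $|G_{\mu}|=2n(\mu')-\binom{\mu_1}{2}$.
\item[(c)] Every cell $v$ satisfies $t^{d(v)}a_v=q\,t^{s(v)-1}b_v$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the cell $w$ lies in the row of $u$, or one row lower and weakly to the left of $u$. In both cases every cell between $u$ and $w$ is joined to both of them in $G_{\mu}$.

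Now let $v$ lie in column $j$, so that $\arm(v)=s(v)-j$. If $v\notin B$, it has $(s(v)-j)+(j-1)$ later neighbors. Hence $|G_{\mu}|=\binom{\mu_1}{2}+\sum_{i\geq2}\mu_i(\mu_i-1)$, which proves (b). If $v$ is at the top of its column, then $d(v)=j-1$ and $\leg(v)=0$. If $v=\down(u)$, then $d(v)=j-1+\arm(u)$ and $\leg(v)=\leg(u)+1$. Both cases give (c).
\end{proof}

\section{The expansion of integral form Macdonald polynomials}
\label{sec:proof}

\subsection{Chromatic quasisymmetric functions}

In the notation above, \eqref{eq:main} is the following statement.

\begin{thm}[Haglund--Wilson \cite{HW20}]
\label{thm:main}
Let
\[
C=\sum_{G_{\mu}\subseteq H\subseteq G_{\mu}^{+}}c_H\,X_H(x;t),\qquad
c_H=\prod_{\{u,v\}\in H\setminus G_{\mu}}(a_u-1)\prod_{\{u,v\}\in G_{\mu}^{+}\setminus H}(1-ta_u).
\]
Then $J_{\mu'}(x;q,t)=t^{-n(\mu')+\binom{\mu_1}{2}}(1-t)^{\mu_1}\,C$.
\end{thm}

The bottom row is a clique in every $H$, so a proper coloring restricts to an injection $\beta\colon B\to\{1,\ldots,N\}$. For each such $\beta$, let
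\[
C_{\beta}=\sum_{H}c_H\sum_{\substack{\kappa\text{ proper for }H\\ \kappa|_B=\beta}}t^{\asc_H(\kappa)}x^{\kappa}.
\]
Let $V$ be the linear span of the $C_{\beta}$. It contains $C=\sum_{\beta}C_{\beta}$. We will prove three facts, each in its own subsection.

\begin{prop}
\label{prop:swap}
The polynomial $C$ is symmetric, and $\dim S(V)\leq1$.
\end{prop}

\begin{prop}
\label{prop:rotate}
The polynomial $C(qx_N,x_1,\ldots,x_{N-1})$ lies in $V$.
\end{prop}

\begin{prop}
\label{prop:lead}
If $\nu$ is a partition and $x^{\nu}$ occurs in $C$, then $\nu\leq\mu'$. The coefficient of $x^{\mu'}$ in $C$ is
\[
t^{n(\mu')-\binom{\mu_1}{2}}(1-t)^{-\mu_1}\prod_{v\in\mu}\left(1-q^{\leg(v)}t^{\arm(v)+1}\right).
\]
\end{prop}

For a small example, take $\mu=(1,1)$ and $N=2$. Here $G_{\mu}$ is empty, $G_{\mu}^{+}$ is one edge, and $\beta$ is the color of the lower cell. We have
\[
C_1=(1-qt)x_1^2+q(1-t)x_1x_2,\qquad C_2=(1-qt)x_2^2+(1-t)x_1x_2.
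\]
Then $C_2-tC_1=(1-qt)(x_2-tx_1)(x_1+x_2)$, so $S(C_2)=tS(C_1)$ by Lemma \ref{lem:S}(a). Also $C(qx_2,x_1)=q^2C_2+C_1$, and $x_1^2$ has coefficient $1-qt$ in $C$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $C$ is symmetric, Proposition \ref{prop:rotate} says that $T_{q,N}C\in V$. By Lemma \ref{lem:S}(b), the space $S(V)$ therefore contains both $C$ and $DC$. This space has dimension at most one, and $C\neq0$ by Proposition \ref{prop:lead}. So $C$ is an eigenfunction of $D$, and hence a multiple of some $P_{\lambda}$. Proposition \ref{prop:lead} shows that $\lambda=\mu'$ and gives the multiple. Comparing with \eqref{eq:J} proves the theorem.
\end{proof}

\subsection{Swapping two colors}

\begin{proof}[Proof of Proposition \ref{prop:swap}]
Fix $H$ and $i<N$. Put two proper colorings of $H$ in the same \emph{class} if they agree once the colors $i$ and $i+1$ are identified. Given a class, let $U$ be the set of cells colored $i$ or $i+1$. The subgraph induced on $U$ has no triangle, so by Lemma \ref{lem:graph}(a) its edges join consecutive elements of $U$. Its components are thus paths with increasing vertices.

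A member of the class is obtained by choosing, independently for each path, one of its two alternating colorings. These choices do not affect whether an edge with an end outside $U$ is an ascent. So $t^{\asc_H(\kappa)}x^{\kappa}$ is a fixed monomial, free of $x_i$ and $x_{i+1}$, times one factor for each path:
\[
\begin{array}{c|cc|c}
\text{vertices}&\text{last color }i&\text{last color }i+1&g\\ \hline
2r+1&g\,x_i&g\,x_{i+1}&t^{r}(x_ix_{i+1})^{r}\\
2r&g&g\,t&t^{r-1}(x_ix_{i+1})^{r}
\end{array}
\]
In each line the sum of the two factors is symmetric in $x_i$ and $x_{i+1}$. Hence every $X_H$ is symmetric, and so is $C$.

Now let $\beta\neq\beta'$ differ by exchanging the colors $i$ and $i+1$. Let $z$ be the last cell of $B$ to which they assign one of these two colors, and name them so that $\beta(z)=i$. Consider a class that contains a coloring with bottom row $\beta$ or $\beta'$. Then $z$ is the last element of $U$, and the clique $U\cap B$ lies on the path ending at $z$. So a member of the class has bottom row $\beta$ if this path ends in color $i$, and $\beta'$ if it ends in color $i+1$.

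For this path, the second factor in the table minus $t$ times the first is $(x_{i+1}-tx_i)g$ or $0$. The sum over the colorings of the other paths is symmetric in $x_i$ and $x_{i+1}$. Adding over all classes and all $H$, we find that
\[
C_{\beta'}-tC_{\beta}=(x_{i+1}-tx_i)h
\]
with $h$ symmetric in $x_i$ and $x_{i+1}$. Lemma \ref{lem:S}(a) gives $S(C_{\beta'})=tS(C_{\beta})$. Any two injections $B\to\{1,\ldots,N\}$ are linked by a sequence of such exchanges, so all of the $S(C_{\beta})$ agree up to powers of $t$.
\end{proof}

\subsection{Rotating the colors}

\begin{proof}[Proof of Proposition \ref{prop:rotate}]
We first sum over $H$ with the coloring fixed, as in \cite{HW20}. Each vertical edge is omitted or included independently, so $C_{\beta}=\sum\wt(\kappa)x^{\kappa}$, summed over the proper colorings of $G_{\mu}$ with bottom row $\beta$, where
\begin{equation}
\label{eq:wt}
\wt(\kappa)=t^{\asc_{G_{\mu}}(\kappa)}\prod_{u\notin B}\phi_u
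\end{equation}
and
\[
\phi_u=\begin{cases}
(1-ta_u)+t(a_u-1)=1-t&\text{if }\kappa(u)<\kappa(\down(u)),\\
1-ta_u&\text{if }\kappa(u)=\kappa(\down(u)),\\
(1-ta_u)+(a_u-1)=a_u(1-t)&\text{if }\kappa(u)>\kappa(\down(u)).
\end{cases}
\]

Let $\kappa^{*}$ be obtained from $\kappa$ by changing the color $1$ to $N$ and lowering every other color by one, and define $\beta^{*}$ likewise. Put $I=\kappa^{-1}(1)$. The comparison between the colors of two cells is reversed if exactly one of the cells is in $I$, and is otherwise unchanged. This affects \eqref{eq:wt} in two ways.
\begin{itemize}
\item No edge of $G_{\mu}$ has both ends in $I$. At each $v\in I$, the $d(v)$ edges to earlier neighbors become ascents, and the edges to later neighbors cease to be ascents.
\item Let $v=\down(u)$. Then $\phi_u$ is multiplied by $a_u$ if $u\in I$, and is divided by $b_v=a_u$ if $v\in I$. (If both cells are in $I$, the two changes cancel, as they should.)
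\end{itemize}
Therefore $\wt(\kappa^{*})=\wt(\kappa)\prod_{v\in I}\rho_v$, where $\rho_v$ depends only on the cell $v$. For $v\in B$ we have $\rho_v=t^{d(v)-\arm(v)}/b_v$. For $v\notin B$, parts (b) and (c) of Lemma \ref{lem:graph} give
\[
\rho_v=t^{d(v)-s(v)+1}\,a_v/b_v=q.
\]

Evaluating at $(qx_N,x_1,\ldots,x_{N-1})$ turns $x^{\kappa}$ into $q^{|I|}x^{\kappa^{*}}$. It therefore turns $\wt(\kappa)x^{\kappa}$ into $\varepsilon_{\beta}\wt(\kappa^{*})x^{\kappa^{*}}$, where the scalar $\varepsilon_{\beta}=\prod_{v\in I\cap B}(q/\rho_v)$ depends only on $\beta$. The map $\kappa\mapsto\kappa^{*}$ is a bijection from the proper colorings with bottom row $\beta$ to those with bottom row $\beta^{*}$, so
\[
C_{\beta}(qx_N,x_1,\ldots,x_{N-1})=\varepsilon_{\beta}\,C_{\beta^{*}}.
\]
Now sum over $\beta$.
\end{proof}

\subsection{The leading term}

\begin{proof}[Proof of Proposition \ref{prop:lead}]
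Rows are cliques, so a proper coloring gives a color from $\{1,\ldots,k\}$ to at most $\sum_i\min(k,\mu_i)=\mu'_1+\cdots+\mu'_k$ cells. This proves the first claim, as in \cite[Section 5.1]{HHL05}. Equality holds for all $k$ exactly when each row $i$ is colored by a permutation of $1,\ldots,\mu_i$. Thus $x^{\kappa}=x^{\mu'}$ if and only if $\kappa(v)\leq s(v)$ for all $v$, and in that case $\sum_v(s(v)-\kappa(v))=n(\mu')$.

Fix $H$, and build these colorings one cell at a time, in the order $1,\ldots,n$. Charge the cell $v$ with $t^{s(v)-\kappa(v)}$ and with one $t$ for each ascent $\{u,v\}\in H$. The total charge is $t^{n(\mu')+\asc_H(\kappa)}$. Let $d_H(v)$ be the number of earlier neighbors of $v$ in $H$. They form a clique by Lemma \ref{lem:graph}(a), and their rows are no longer than the row of $v$, so they occupy exactly $d_H(v)$ of the colors $1,\ldots,s(v)$. If $v$ takes a free color $c$, its exponent of $t$ counts all the colors in this range above $c$, together with the occupied colors below $c$. This is $d_H(v)$ plus the number of free colors above $c$. Whatever the earlier choices were, the exponent therefore takes each of the values $d_H(v),\ldots,s(v)-1$ once. Hence
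\[
t^{n(\mu')}\,[x^{\mu'}]X_H=\prod_{v\in\mu}\frac{t^{d_H(v)}-t^{s(v)}}{1-t}.
\]

Multiply by $c_H$ and sum over $H$. The vertical edge $\{u,v\}$ affects only the factor of $v$, raising $d_H(v)$ from $d(v)$ to $d(v)+1$, so the sum is again a product over the cells. Write $d=d(v)$ and $s=s(v)$. A cell $v=\down(u)$ contributes
\[
\frac{(1-tb_v)(t^{d}-t^{s})+(b_v-1)(t^{d+1}-t^{s})}{1-t}=t^{d}-b_vt^{s}.
\]
Each of the $\mu_1$ cells at the top of a column has $b_v=1$ and contributes $(t^{d}-b_vt^{s})/(1-t)$. By Lemma \ref{lem:graph}(c),
\[
t^{d}-b_vt^{s}=t^{d}\left(1-q^{\leg(v)}t^{\arm(v)+1}\right).
\]
Finally, $\sum_v d(v)=|G_{\mu}|=2n(\mu')-\binom{\mu_1}{2}$, which gives the stated power of $t$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Non-attacking fillings}

Haglund and Wilson take the HHL formula as their working definition of $J_{\mu'}$. We now recover that formula, so Theorem \ref{thm:main} is established for their definition as well as for Macdonald's. The proper colorings of $G_{\mu}$ are the \emph{non-attacking fillings} of $\mu$. For such a filling, let $\Des(\kappa)$ be the set of $u\notin B$ with $\kappa(u)>\kappa(\down(u))$, and put
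\begin{align*}
\maj(\kappa)&=\sum_{u\in\Des(\kappa)}(\leg(u)+1),\\
\inv(\kappa)&=|G_{\mu}|-\asc_{G_{\mu}}(\kappa)-\sum_{u\in\Des(\kappa)}\arm(u).
\end{align*}
Let $E(\kappa)$ be the set of $u\notin B$ with $\kappa(u)=\kappa(\down(u))$.

\begin{cor}[{\cite[Proposition 8.1]{HHL05}}]
\label{cor:hhl}
Summing over non-attacking fillings $\kappa$, we have
\[
J_{\mu'}=\sum_{\kappa}x^{\kappa}q^{\maj(\kappa)}t^{n(\mu')-\inv(\kappa)}(1-t)^{n-|E(\kappa)|}\prod_{u\in E(\kappa)}\left(1-q^{\leg(u)+1}t^{\arm(u)+1}\right).
\]
\end{cor}

\begin{proof}
Substitute \eqref{eq:wt} into Theorem \ref{thm:main}, and use $-n(\mu')+\binom{\mu_1}{2}=n(\mu')-|G_{\mu}|$.
\end{proof}

\section{The expansion of Jack polynomials}
\label{sec:jack}

The Jack polynomial $J_{\mu'}^{(\alpha)}(x)$ is the limit of $J_{\mu'}(x;t^{\alpha},t)/(1-t)^n$ as $t\to1$. Write $\hook^{(\alpha)}(u)=\alpha(\leg(u)+1)+\arm(u)$.

\begin{cor}[\cite{HW20}]
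\[
J_{\mu'}^{(\alpha)}(x)=\sum_{H}X_H(x;1)\prod_{\{u,v\}\in H\setminus G_{\mu}}\left(-\hook^{(\alpha)}(u)\right)\prod_{\{u,v\}\in G_{\mu}^{+}\setminus H}\left(1+\hook^{(\alpha)}(u)\right).
\]
\end{cor}

\begin{proof}
Set $q=t^{\alpha}$ in Theorem \ref{thm:main}, so that $a_u=t^{\hook^{(\alpha)}(u)}$. Divide each of the $n-\mu_1$ factors of $c_H$ by $1-t$, and let $t\to1$.
\end{proof}

The same limit of Corollary \ref{cor:hhl} is the Knop--Sahi formula \cite{KS97}.

\section{Open problems}

\subsection{Other graphs}

The proof of Proposition \ref{prop:swap} does not use the values of the $c_H$. It applies to any linear combination of graphs that have the property in Lemma \ref{lem:graph}(a) and in which a fixed final interval $B$ of vertices is a clique. Whenever such a combination is nonzero and satisfies Proposition \ref{prop:rotate}, it is a multiple of a Macdonald polynomial. Can these combinations be classified? One with fewer than $2^{n-\mu_1}$ terms might reduce the cancellation in the Schur and power sum formulas of \cite{HW20}.

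\subsection{Non-symmetric polynomials}

We identify the individual $C_{\beta}$ only modulo the kernel of $S$, so our argument does not give the non-symmetric formula of \cite{HHL08}. We do not know whether that formula has an equally short proof.

\begin{thebibliography}{BHMPS25}

\bibitem[Ale16]{Ale16}
P.~Alexandersson, \emph{Non-symmetric Macdonald polynomials and Demazure--Lusztig operators}, arXiv:1602.05153.

\bibitem[BHMPS25]{BHMPS25}
J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, and G.~H. Seelinger, \emph{Flagged LLT polynomials, nonsymmetric plethysm, and nonsymmetric Macdonald polynomials}, arXiv:2506.09015.

\bibitem[BW19]{BW19}
A.~Borodin and M.~Wheeler, \emph{Nonsymmetric Macdonald polynomials via integrable vertex models}, arXiv:1904.06804.

\bibitem[CdGW15]{CdGW15}
L.~Cantini, J.~de~Gier, and M.~Wheeler, \emph{Matrix product formula for Macdonald polynomials}, arXiv:1505.00287.

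\bibitem[CM18]{CM18}
E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem[CO26]{CO26}
Y.~Cho and J.~Oh, \emph{Haglund--Haiman--Loehr formula via Carlsson--Mellit algebra}, arXiv:2609.03840.

\bibitem[CMW18]{CMW18}
S.~Corteel, O.~Mandelshtam, and L.~Williams, \emph{From multiline queues to Macdonald polynomials via the exclusion process}, arXiv:1811.01024.

\bibitem[HHL05]{HHL05}
J.~Haglund, M.~Haiman, and N.~Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005), 735--761.

\bibitem[HHL08]{HHL08}
J.~Haglund, M.~Haiman, and N.~Loehr, \emph{A combinatorial formula for nonsymmetric Macdonald polynomials}, Amer. J. Math. \textbf{130} (2008), 359--383.

\bibitem[HW20]{HW20}
J.~Haglund and A.~T. Wilson, \emph{Macdonald polynomials and chromatic quasisymmetric functions}, Electron. J. Combin. \textbf{27} (2020), no.~3, Paper 3.37; arXiv:1701.05622.

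\bibitem[KT07]{KT07}
M.~Kasatani and Y.~Takeyama, \emph{The quantum Knizhnik--Zamolodchikov equation and non-symmetric Macdonald polynomials}, Funkcial. Ekvac. \textbf{50} (2007), 491--509.

\bibitem[KS97]{KS97}
F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997), 9--22.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[SW16]{SW16}
J.~Shareshian and M.~L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. \textbf{295} (2016), 497--551.

\end{thebibliography}

\end{document}
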